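\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cay}{\mathrm{Cay}}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{A short proof of the classification of the\\ planar cubic Cayley graphs of connectivity 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Georgakopoulos' classification of the planar cubic Cayley graphs of connectivity 2. A presentation is read off from the classes of edges that lie on the same cycles, and a single construction proves the converse for all non-degenerate types.
\end{abstract}

\section{Introduction}

The planar Cayley graphs of degree 3 were determined by Georgakopoulos in \cite{G2,G3}. Those of connectivity 2 need an argument of their own, since their embeddings are not unique, and they serve as ingredients for some of the 3-connected ones. The purpose of this paper is to give a short proof of their classification, which reads as follows.

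\begin{theorem}[\cite{G2}]\label{main}
Every planar cubic Cayley graph of connectivity 2 is isomorphic to the Cayley graph of a presentation from exactly one of these families:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item\label{i} $\langle a,b\mid b^2,(ab)^n\rangle$, $n\ge2$;
\item\label{ii} $\langle a,b\mid b^2,(aba^{-1}b^{-1})^n\rangle$, $n\ge1$;
\item\label{iii} $\langle a,b\mid b^2,a^4,(a^2b)^n\rangle$, $n\ge2$;
\item\label{iv} $\langle b,c,d\mid b^2,c^2,d^2,(bc)^2,(bcd)^m\rangle$, $m\ge2$;
\item\label{v} $\langle b,c,d\mid b^2,c^2,d^2,(bc)^{2n},(cbcd)^m\rangle$, $n,m\ge2$;
\item\label{vi} $\langle b,c,d\mid b^2,c^2,d^2,(bc)^n,(bd)^m\rangle$, $n,m\ge2$;
\item\label{vii} $\langle b,c,d\mid b^2,c^2,d^2,(b(cb)^nd)^m\rangle$, $n,m\ge2$;
\item\label{viii} $\langle b,c,d\mid b^2,c^2,d^2,(bcbd)^m\rangle$, $m\ge1$;
\item\label{ix} $\langle b,c,d\mid b^2,c^2,d^2,(bc)^n,cd\rangle$, $n\ge1$ (the degenerate type).
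\end{enumerate}
Conversely, the Cayley graph of every presentation in this list is planar, cubic and of connectivity 2.
\end{theorem}

Our proof works with edge cuts rather than vertex separators. Call an edge thin if some other edge lies on exactly the same cycles, and thick otherwise. The ends of the thin edges come in canonical pairs. We show that this pairing is given by right multiplication with one involution $z$, which lies in the subgroup $H$ generated by the thick generators. Following the pairing around a cycle spells a relator, and these relators together with those of $H$ present the group. The graph is then planar if and only if one edge, cycle or double ray with chords is planar. Table~\ref{table} shows the data behind each type.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
type & thick letters $U$ & $|H|$ & $z$ & pairing of the thin letters\\
\hline
\ref{i} & $b$ & $2$ & $b$ & $a'=a^{-1}$\\
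\ref{ii} & $b$ & $2$ & $b$ & $a'=a$\\
\ref{vi} & $b$ & $2$ & $b$ & $c'=c$\\
\ref{viii} & $b$ & $2$ & $b$ & $c'=d$\\
\hline
\ref{iii} & $a,a^{-1}$ & $4$ & $a^2$ & $b'=b$\\
\ref{iv} & $b,c$ & $4$ & $bc$ & $d'=d$\\
\ref{v} & $b,c$ & $4n\ge8$ & $cbc$ & $d'=d$\\
\ref{vii} & $b,c$ & $\infty$ & $b(cb)^n$ & $d'=d$\\
\hline
\end{tabular}
\caption{The patterns (see Section~\ref{secPat}) of the non-degenerate types.}\label{table}
\end{table}

There are two earlier proofs. The original one \cite{G2} divides into cases according to the generators, the edges whose endvertices separate the graph, and the 2-coloured cycles. It extracts several of the presentations from embeddings, and relies on \cite{G3} for type \ref{vii}. Miraftab and Stavropoulos \cite{MS} gave a second proof, which also determines the non-planar graphs and the splittings of the groups. It applies Bass--Serre theory to a canonical tree-decomposition distinguishing ends; decompositions of Cayley graphs along 2-separators had been used before by Droms, Servatius and Servatius \cite{DSS}. The proof below needs no tree-decompositions, ends or Bass--Serre theory, and it finds all the presentations by one argument that does not mention embeddings. Beyond elementary facts, it uses only that planarity of a countable graph is decided by its finite subgraphs.

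Several ideas are taken from these papers. Finding an involution by means of a shortest path across a separation, shortcutting relators, the spiral drawing and the obstruction by crossing chords all appear in \cite{G2}. The reduction of planarity to a torso is used in \cite{MS}. Classes of edges lying on the same cycles are the series classes of matroid theory, and their cyclic structure is a simple instance of the cactus of minimum cuts \cite{DKL}. What we add is the use of these classes to produce the presentation directly.

The method also recovers the presentations of the non-planar graphs, which are due to \cite{MS}.

\begin{corollary}\label{nonplanar}
The non-planar cubic Cayley graphs of connectivity 2 are those given by the following presentations, where $m\ge2$:
\begin{itemize}\setlength{\itemsep}{0pt}
\item $\langle a,b\mid b^2,a^{2n},(a^nb)^m\rangle$ with $n\ge3$;
\item $\langle b,c,d\mid b^2,c^2,d^2,(bc)^{2n},((bc)^nd)^m\rangle$ with $n\ge2$;
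\item $\langle b,c,d\mid b^2,c^2,d^2,(bc)^p,(b(cb)^nd)^m\rangle$ with $p\ge2n+1\ge3$, and $p$ odd if $n=1$.
\end{itemize}
\end{corollary}

\section{Definitions}

\subsection{Cayley graphs and group presentations}

A \emph{cubic Cayley graph} is given by a group $\Gamma$ with either two generators $a,b$, where $b$ is an involution and $a$ has order at least 3 (possibly infinite), or three generators $b,c,d$ that are involutions. Its set of \emph{letters} is $S=\{a,a^{-1},b\}$ or $S=\{b,c,d\}$ respectively. Each $g\in\Gamma$ is joined to $gs$ for every $s\in S$, an involution contributing a single undirected edge. Isomorphisms have to preserve letters, up to renaming the generators.

A \emph{dart} is one of the two ends of an edge. We write $(g,s)$ for the end at $g$ of the edge leading to $gs$; its other end is $(gs,s^{-1})$. Left multiplication by $\Gamma$ is transitive on the darts with a given letter.

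Type \ref{ix} requires two conventions that are implicit in \cite{G2}. First, two of $b,c,d$ may be equal, which creates parallel edges; a generator $a$ of order 2 is read as such a pair. Second, two vertices joined by three edges count as a graph of connectivity 2. We postpone these \emph{degenerate} graphs to Section~\ref{secSum}, and assume until then that the three letters are distinct in $\Gamma$.

\subsection{Graph-theoretical concepts}

A \emph{cut} is the set of edges between the two sides of a partition of the vertex set into two non-empty parts. Every cycle meets every cut in an even number of edges. A graph is \emph{3-edge-connected} if all its cuts have at least three edges. The next fact is standard.

\begin{lemma}\label{kappa}
A connected cubic graph $G$ without loops or parallel edges has connectivity 2 if and only if its smallest cuts have two edges.
\end{lemma}
\begin{proof}
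Each side of a cut with at most two edges has at least three vertices, so the endvertices of the cut on one side separate $G$. Conversely, let $W$ be a smallest separating set of vertices, with $|W|\le2$. Split $G-W$ into non-empty sets $A,B$ with no edge between them. Each $w\in W$ has neighbours in both. Add $w$ to $A$ if it has two neighbours in $A$, and to $B$ otherwise. The resulting cut has $|W|$ edges.
\end{proof}

Now let $G$ be a connected cubic graph without a bridge. Two edges are \emph{in series} if they lie on exactly the same cycles; for example, two edges forming a cut are in series. This is an equivalence relation. An edge is \emph{thick} if it is alone in its class, and \emph{thin} otherwise. A path is \emph{thick} if all its edges are.

Let $K$ be a class of thin edges. Some cycle $C$ contains $K$, so $K$ is finite. We call the components of $C-K$ \emph{arcs}.

\begin{lemma}\label{arcs}
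Every component of $G-K$ contains exactly one arc of $C-K$.
\end{lemma}
\begin{proof}
As $G$ is connected, every component is incident with $K$ and so contains an arc. If it contained two, some path in $G-K$ would join distinct arcs and have no inner vertex on $C$. Together with a part of $C$, this path would form a cycle containing some but not all edges of $K$.
\end{proof}

Hence every component of $G-K$ contains exactly two darts of $K$, which we call \emph{partners}. On every cycle through $K$, each arc runs between partners. Automorphisms of $G$ map partners to partners. Moreover, partners lie at distinct vertices. Indeed, two edges at a vertex are never in series, because a cycle through the third edge contains just one of them.

\subsection{Embeddings into the plane}\label{secEmb}

We use three facts about planarity.

\begin{itemize}
\item[(E1)] A countable graph is planar if all its finite subgraphs are planar. This is a theorem of Erd\H os; see \cite{DS}.
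\item[(E2)] To \emph{splice} two disjoint graphs, delete an edge $uv$ of one and an edge $xy$ of the other, and add the edges $ux$ and $vy$. Splicing countable planar graphs gives a planar graph. For finite graphs, draw them side by side with the two edges on the outer face, reflecting one drawing if necessary. The general case follows by (E1).
\item[(E3)] Two disjoint chords of a cycle or double ray \emph{cross} if their endvertices alternate along it. By the Jordan curve theorem, a cycle with disjoint chords is planar if and only if the chords can be split into two sets (inside and outside), neither containing a crossing pair.
\end{itemize}

\section{Cayley graphs and their patterns}\label{secPat}

A \emph{pattern} $\Pi$ on the set of letters $S$ consists of the following data.
\begin{itemize}
\item[(P1)] A partition of $S$ into non-empty sets $U,T$ closed under inversion, and a group $H$ generated by $U$ such that $Q:=\Cay(H,U)$ is a single edge (if $|U|=1$), or a cycle or double ray (if $|U|=2$).
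\item[(P2)] An involution $z\in H$, with $z\notin U$ if $|U|=2$.
\item[(P3)] A permutation $s\mapsto s'$ of $T$. As $|T|\le2$, it satisfies $s''=s$.
\item[(P4)] Integers $k(s)=k(s^{-1})=k(s')\ge2$ for $s\in T$, such that the sequence defined by $s_1=s$ and $s_{i+1}=(s_i^{-1})'$ satisfies $s_{k(s)+1}=s$.
\end{itemize}
With this sequence, put
\[ r_s:=s_1z\,s_2z\cdots s_{k(s)}z. \]
Let $\Gamma_\Pi$ be the group presented by the generators in $S$, the squares of those among $b,c,d$, the relators of $H$, and the words $r_s$ for $s\in T$. Let $G_\Pi$ be its Cayley graph.

\subsection{From graphs to patterns}

In this subsection $G$ is a cubic Cayley graph of connectivity 2, with group $\Gamma$. By Lemma~\ref{kappa} it has no bridge, and it has thin edges. The following lemma is the key step.

\begin{lemma}\label{key}
Some two partners are joined by a thick path.
\end{lemma}
\begin{proof}
Choose a class $K$ of thin edges, a cycle $C$ containing $K$, and an arc $P$ of $C-K$, so that $P$ is as short as possible. Let $A$ be the component of $G-K$ containing $P$.

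Suppose that an edge $e$ of $P$ is thin. Its class $L$ lies on $C$ and is disjoint from $K$. If $P$ contained two edges of $L$, it would contain a shorter arc of $C-L$. So some $f\in L$ lies on another arc of $C-K$, and hence outside $A$ by Lemma~\ref{arcs}.

Every cycle through $e$ contains $f$, so it leaves $A$ and contains $K$. Conversely, every cycle through $K$ contains $e$: otherwise, substituting its arc in $A$ for $P$ would turn $C$ into a cycle containing $f$ but not $e$. Thus $e\in K$, a contradiction.
\end{proof}

Whether an edge is thick or thin depends only on its letter. Let $U$ and $T$ be the sets of thick and thin letters, and let $H$ be the subgroup of $\Gamma$ generated by $U$. For $s\in T$, let $k(s)$ be the size of the class of an edge with letter $s$.

\begin{theorem}\label{forward}
There are a unique $z\in H$ and a unique permutation $s\mapsto s'$ of $T$ such that
\begin{equation}\label{partner}
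\text{the partner of $(g,s)$ is $(gz,s')$, for all $g\in\Gamma$ and $s\in T$.}
\end{equation}
These data form a pattern $\Pi$, called the \emph{pattern of $G$}, and $G\cong G_\Pi$.
\end{theorem}
\begin{proof}
By Lemma~\ref{key} and translation, there are partners at $1$ and at some $z\ne1$ that are joined by a thick path $P$. In particular $z\in H$.

Suppose first that $z\in U$. Four edges leave the set $\{1,z\}$, and every cycle contains an even number of them. The two that carry our partners are in series, and therefore so are the other two. The darts of these other two edges at $1$ and $z$ are joined by a thick edge, so they are partners as well. Hence $|T|=2$ and $|U|=1$. If instead $z\notin U$, then $P$ has an inner vertex, so $|U|=2$ and $|T|=1$.

In both cases every thin dart at $1$ has its partner at $z$. Translating gives \eqref{partner}, and uniqueness is clear. As being partners is a symmetric relation, $z^2=1$. This proves (P1)--(P3).

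Now follow a cycle, starting along a thin dart $(g,s)$. We cross the edge to $(gs,s^{-1})$, run along an arc to its partner $(gsz,(s^{-1})')$, and continue in this way until we are back at $(g,s)$. So the cycle spells a word
\begin{equation}\label{word}
s_1w_1\,s_2w_2\cdots s_{k(s)}w_{k(s)},\qquad\text{where $w_i=z$ in $\Gamma$ for all $i$.}
\end{equation}
This proves (P4), and shows that $r_s=1$ in $\Gamma$. Thus $\Gamma$ is a quotient of $\Gamma_\Pi$.

It remains to show that the word of every closed walk in $G$ is trivial in $\Gamma_\Pi$. We use induction on the number of thin steps. A closed walk can be reduced to a point by successively deleting cycles and back-and-forth steps, so it suffices to consider a cycle. If the cycle is thick, its word is a relation of $H$. Otherwise we may assume that its word is \eqref{word}. Fix a word $\zeta$ in the letters of $U$ that represents $z$. Each $w_i\zeta^{-1}$ is the word of a closed walk with fewer thin steps, so $w_i=z$ in $\Gamma_\Pi$ by induction. Hence \eqref{word} equals $r_s=1$ in $\Gamma_\Pi$.
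\end{proof}

\subsection{From patterns to graphs}

Let $\Pi$ be any pattern. Give each vertex $h$ of $Q$ a \emph{slot} $(h,s)$ for every $s\in T$, and pair $(h,s)$ with $(hz,s')$. The \emph{torso} $X$ of $\Pi$ is obtained from $Q$ by adding, for each such pair, a new edge from $h$ to $hz$, called a \emph{chord}.

\begin{theorem}\label{backward}
The graph $G_\Pi$ is a non-degenerate cubic Cayley graph, and it is planar if and only if $X$ is. If $X$ is 3-edge-connected, then $G_\Pi$ has connectivity 2 and its pattern is $\Pi$.
\end{theorem}
\begin{proof}
We build $G_\Pi$ from copies of $Q$ with their slots, which we call \emph{beads}. Let $Y_0$ be a single bead. Given $Y_j$, choose an unfilled pair of slots $(x_1,s),(x_1z,s')$ in one of its beads, and let $k=k(s)$. Add $k-1$ new beads, pick one vertex in each, and call these vertices $x_2,\dots,x_k$. For $i=1,\dots,k$ add an edge with letter $s_i$ from $x_i$ to $x_{i+1}z$, where $x_{k+1}=x_1$. This edge fills the slots $(x_i,s_i)$ and $(x_{i+1}z,s_i^{-1})$, and the latter is paired with $(x_{i+1},s_{i+1})$. So we have filled exactly one pair in each of the $k$ beads. We call the $k$ added edges a \emph{necklace}, and the resulting graph $Y_{j+1}$.

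Make the choices so that every pair is eventually filled, and let $Y=\bigcup_jY_j$. Then $Y$ is connected and has exactly one dart of each letter at each vertex. The edges of a necklace are disjoint, and two necklaces meet at most one common bead. In particular $Y$ has no loops or parallel edges.

\medskip\noindent\textbf{$Y$ is isomorphic to $G_\Pi$.}
Each defining relator of $\Gamma_\Pi$, read from any vertex of $Y$, gives a closed walk. For $r_s$ this is because the walk goes once around a necklace; for the others it is clear. So there is a letter-preserving map $G_\Pi\to Y$ sending $1$ to the vertex $1$ of $Y_0$.

We define a letter-preserving map $Y\to G_\Pi$ in stages, starting with the natural map $H\to\Gamma_\Pi$ on $Y_0$. At each stage, extend it over the new beads along the first $k-1$ edges of the new necklace. The last edge is then respected too, since $r_s=1$ in $\Gamma_\Pi$. Both compositions of our two maps preserve letters and fix a vertex, so they are identities.

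\medskip\noindent\textbf{Planarity.}
Fix a bead. For each of its pairs of slots, going around the corresponding necklace gives a path outside the bead between the two slots. These paths use different beads, so they are disjoint apart from their endvertices. Thus
\begin{equation}\label{subdiv}
\text{each bead extends in $Y$ to a copy of $X$ with its chords subdivided.}
\end{equation}
So $X$ is planar if $Y$ is. Conversely, suppose that $X$ is planar, and let $Y_j^+$ be $Y_j$ with a chord added for every unfilled pair. Then $Y_0^+=X$, and $Y_{j+1}^+$ arises from $Y_j^+$ by splicing in $k-1$ copies of $X$, one after another. By (E2) every $Y_j^+$ is planar, and by (E1) so is $Y$.

\medskip\noindent\textbf{Connectivity.}
Contracting the beads turns $Y$ into a graph grown from one vertex by repeatedly attaching a cycle at a single vertex; these cycles are the necklaces. Hence any two edges of a necklace form a cut of $Y$. Moreover, each necklace lies on a cycle of $Y$ that contains no edge of another necklace.

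Suppose that $X$ is 3-edge-connected. By \eqref{subdiv}, for every edge $e$ of a bead and every edge $f\neq e$ of $Y$, some cycle contains $e$ and avoids $f$. So $Y$ has no bridge, the edges of the beads are thick, and the classes of thin edges are the necklaces. By Lemma~\ref{kappa}, $Y$ has connectivity 2. Paired slots are joined by a thick path and hence are partners, so the pattern of $Y$ is $\Pi$.
\end{proof}

\section{The possible patterns}

It remains to list the patterns and inspect their torsos.

\subsection{Patterns with one thick letter}

\begin{lemma}\label{one}
The patterns with $|U|=1$ give exactly the presentations of types \ref{i}, \ref{ii}, \ref{vi} and \ref{viii}. Their torsos are planar and 3-edge-connected.
\end{lemma}
\begin{proof}
We may assume that $U=\{b\}$, so $H=\{1,b\}$ and $z=b$. The torso consists of two vertices joined by three edges. There are two choices of $T$, each with two permutations. Up to cyclic shifts and inversion, (P4) gives the following relators $r_s$.
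\[
\begin{array}{llll}
a'=a^{-1}: & (ab)^n, & k(a)=n\ge2, & \text{type \ref{i};}\\
a'=a: & (aba^{-1}b)^n, & k(a)=2n\ge2, & \text{type \ref{ii};}\\
c'=c: & (cb)^n,\ (db)^m, & k(c)=n\ge2,\ k(d)=m\ge2, & \text{type \ref{vi};}\\
c'=d: & (cbdb)^m, & k(c)=2m\ge2, & \text{type \ref{viii}.}
\end{array}
\]
These are all the possibilities.
\end{proof}

\subsection{Patterns with two thick letters}

If $|U|=2$, we may assume that $H=\langle a\rangle$ is cyclic and $T=\{b\}$, or that $H=\langle b,c\rangle$ is dihedral and $T=\{d\}$. There is a single relator $r_s=(sz)^m$, where $m\ge2$ is arbitrary.

Let $N=|H|\le\infty$, and let $\ell\ge2$ be the distance from $1$ to $z$ in $Q$, so that $N\ge2\ell$. Number the vertices along $Q$ by $\Z_N$ or $\Z$, giving the identity the number $0$ and $z$ the number $\ell$. The chords form a perfect matching, of one of two kinds.

\begin{itemize}
\item[(A)] \emph{$H$ is cyclic or $\ell$ is even.} Then $z$ is a power of $a$ or of $bc$, and $z^2=1$ forces $N=2\ell$. The $\ell$ chords join opposite vertices of $Q$, so any two of them cross.
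\item[(B)] \emph{$H$ is dihedral and $\ell=2n+1$ is odd.} Exchanging $b$ and $c$ if necessary, we have $z=b(cb)^n$. The chords are $e_i=\{2i,2i+\ell\}$, and $e_i$ crosses $e_{i+1}$ for every $i$.
\end{itemize}
Call a pattern \emph{exceptional} if $N=\infty$ and $\ell=3$. Its presentation is of type \ref{viii}, which Lemma~\ref{one} already covers.

\begin{lemma}\label{two}
The non-exceptional patterns with $|U|=2$ and a planar torso give exactly the presentations of types \ref{iii}, \ref{iv}, \ref{v} and \ref{vii}.
\end{lemma}
\begin{proof}
In case (A), by (E3), $X$ is planar if and only if $\ell=2$. Then $N=4$ and $z=a^2$ or $z=bc$, which gives types \ref{iii} and \ref{iv}.

Consider case (B) with $N$ finite. If $\ell\ge5$, then
\[ 0<2<4<\ell<\ell+2<\ell+4<N, \]
so $e_0,e_1,e_2$ cross pairwise and $X$ is not planar. If $\ell=3$, then $e_i$ crosses only $e_{i-1}$ and $e_{i+1}$. By (E3), $X$ is planar if and only if the number $N/2\ge3$ of chords is even. Since $N/2$ is the order of $bc$ and $z=bcb$, this gives type \ref{v} after exchanging $b$ and $c$.

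In case (B) with $N=\infty$, the torso is always planar. Draw $Q$ as the spiral with polar coordinates $(2^t,2\pi t/\ell)$, $t\in\mathbb R$, placing vertex $j$ at $t=j$. The endvertices of each chord lie on the same ray from the origin and on consecutive turns, so we can draw the chords as radial segments. The non-exceptional values $\ell=2n+1\ge5$ give type \ref{vii}.
\end{proof}

\begin{lemma}\label{three}
Every non-exceptional pattern with $|U|=2$ has a 3-edge-connected torso.
\end{lemma}
\begin{proof}
Every cut of $X$ contains an edge of $Q$. If it contains only one, then $Q$ is a double ray and $\ell=2n+1\ge5$. The cut then also contains the chords passing over that edge, of which there are at least $n\ge2$.

So a cut with at most two edges consists of two edges of $Q$. One of its sides is a subpath of $Q$, and each chord lies within one side. Hence crossing chords lie in the same side. By (A) and (B), any two chords are linked by a sequence of chords in which consecutive ones cross. As the chords cover all vertices, one side is empty, a contradiction.
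\end{proof}

\section{Summary and final remarks}\label{secSum}

\begin{proof}[Proof of Theorem~\ref{main}]
In a degenerate cubic Cayley graph we may assume that $c=d$, so the group is generated by the involutions $b,c$. If $bc$ has infinite order, the graph is a double ray with every second edge doubled, and has connectivity 1. If $bc$ has order $n$, the graph is of type \ref{ix}. Conversely, type \ref{ix} gives a $2n$-cycle with every second edge doubled, or a triple edge if $n=1$. These graphs are planar, of connectivity 2, and degenerate.

Let $G$ be a non-degenerate planar cubic Cayley graph of connectivity 2. By Theorem~\ref{forward} we have $G\cong G_\Pi$ for a pattern $\Pi$, whose torso is planar by Theorem~\ref{backward}. If $\Pi$ is exceptional, then $G$ is of type \ref{viii}. Otherwise Lemmas \ref{one} and \ref{two} show that $G$ is of one of the types \ref{i}--\ref{viii}.

Conversely, by Lemmas \ref{one}--\ref{three}, each presentation of types \ref{i}--\ref{viii} comes from the pattern shown in Table~\ref{table}, and the torso of this pattern is planar and 3-edge-connected. By Theorem~\ref{backward} its Cayley graph is non-degenerate, cubic, planar and of connectivity 2, and the pattern can be recovered from the graph. No renaming of the generators turns one row of Table~\ref{table} into another, so the types are mutually exclusive.
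\end{proof}

\begin{proof}[Proof of Corollary~\ref{nonplanar}]
Degenerate graphs and graphs of type \ref{viii} are planar. So by Theorems \ref{forward} and \ref{backward} and Lemmas \ref{one} and \ref{three}, the graphs in question are exactly the $G_\Pi$ for which $\Pi$ is non-exceptional, $|U|=2$, and the torso is not planar. The proof of Lemma~\ref{two} identifies these patterns. They are those of case (A) with $\ell\ge3$, which give the first two families, and those of case (B) with $N=2p$ finite and either $\ell\ge5$ or $p$ odd, which give the third.
\end{proof}

Since the pattern can be recovered from the graph, the parameters in Theorem~\ref{main} are unique as well, apart from exchanging $n$ and $m$ in type \ref{vi}. Embeddings with additional properties, such as invariance of the facial walks under the group, are not part of that theorem; for these we refer to \cite{G2}.

\end{document}
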